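\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{A short proof of the high-energy and smoothness expansion of the Dirac scattering amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\bigskip

\noindent Naumkin and Weder described all diagonal singularities, and all high-energy terms of power order, of the scattering amplitude of a Dirac operator with a smooth short-range electromagnetic potential. We give an elementary proof of their theorem, under the same hypotheses and with explicit exponents in the error estimate. The proof uses no pseudodifferential calculus, identification operators or Mourre theory. The leading term comes from Green's formula in two half-spaces. The remainder is estimated by giving the wave number an imaginary part and returning to the real axis by Taylor's formula, whose derivatives are controlled by scaling.

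\section{Introduction.}

A free Dirac particle of mass $m>0$ is described by the operator
\begin{equation}
H_{0}=-i\alpha\cdot\nabla+m\beta
\end{equation}
in $L^{2}(\R^{3};\mathbb{C}^{4})$. Here $\alpha_{1},\alpha_{2},\alpha_{3},\beta$ are anticommuting Hermitian matrices whose squares equal the identity. We use the standard representation \cite{Th}, in which $\alpha_{2}$ is imaginary and the other three matrices are real. In an electromagnetic field the Hamiltonian becomes
\begin{equation}
H=H_{0}+Q,\qquad Q=V+\alpha\cdot A .
\end{equation}
Throughout, $V$ and $A$ are real and smooth, and for some $\rho>1$ and all multi-indices $\gamma$,
\begin{equation}
|\partial^{\gamma}V(x)|+|\partial^{\gamma}A(x)|\leq C_{\gamma}\jx^{-\rho-|\gamma|},\qquad\jx=(1+|x|^{2})^{1/2}. \label{decay}
\end{equation}
Our subject is the kernel $s(\omega,\theta;E)$ of the scattering matrix, near the diagonal $\omega=\theta$ and for large $|E|$.

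For the Schr\"odinger equation, smoothness of this kernel off the diagonal was proved by Agmon \cite{Ag} and by Isozaki and Kitada \cite{IK}. Yafaev \cite{Y1,Y2} found that one expression, the flux of two approximate eigenfunctions through a plane, contains both the diagonal singularities and the high-energy expansion. Weder and Yafaev \cite{WY} applied this formula to inverse scattering. At fixed energy, Nakamura \cite{N1} showed that the scattering matrix is pseudodifferential for a wide class of operators. Also at fixed energy, Lohr, Oltman, Sussman and Zou \cite{LOSZ} recently described perturbed plane waves for the Helmholtz equation near the forward direction.

For the Dirac equation the flux formula is due to Naumkin and Weder \cite[Theorems 6.3 and 6.5]{NW}. It is the main result of their paper and the basis of their reconstruction theorems. Their proof follows Yafaev's. It introduces pseudodifferential identification operators, compares the corresponding wave operators with the usual ones, and derives a new stationary representation of the scattering matrix. One term of that representation is evaluated as an iterated limit of oscillatory integrals. The other requires microlocal resolvent estimates, which are obtained from the Mourre estimate and the multiple commutator theory of \cite{JMP}. At fixed energy, estimates of this kind can also be derived from parametrices \cite{N1} or from propagation estimates \cite{N2}, in both cases by pseudodifferential calculus.

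We keep the approximate eigenfunctions of \cite{NW}, since they appear in the statement, and replace the rest of the argument by two observations.

First, it is enough to prove uniform estimates for potentials of compact support. For these the scattering amplitude is an ordinary function. An algebraic identity and Green's formula give the flux term with an exact remainder, pointwise in $\omega$ and $\theta$.

Second, the only difficult part of the remainder is a matrix element of the resolvent between two plane waves. Up to small errors, they are $e^{ik\theta\cdot x}$ cut off to a cone around $\theta$, and $e^{ik\omega\cdot x}$ cut off to a cone around $-\omega$. When $k$ is replaced by $k+i\kappa$ in the matrix element, both waves decay exponentially. The matrix element is then smooth in the angles, and its $C^{p}$ norm grows at most like $\kappa^{-p-5}$ as $\kappa\downarrow0$. By scaling, a derivative in $\kappa$ \emph{does not worsen this power}, and it gains a factor $k^{-1}$. Integrating back $N\geq p+6$ times removes the singularity at $\kappa=0$ and keeps the factor $k^{-N}$. This proves smoothness and high-energy decay together.

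The separate tools are classical. The algebraic identity is a version of the one behind the variational principles of Kohn \cite{Ko} and Kato \cite{Ka}. Trading energy derivatives of the resolvent for dilations is a known device for Schr\"odinger operators, often called Lavine's identity (see \cite{JK}). Our use of it is a finite-order analogue of complex scaling \cite{AC} that needs no analyticity of the potential. We have not seen these tools combined to prove the flux formula. The only results of scattering theory that we quote are the limiting absorption principle and the usual stationary formula for the scattering matrix (Proposition \ref{known}). No result proved in \cite{NW} is used.

Section 2 states these two facts and proves a uniform bound for the resolvent. Section 3 treats the approximate eigenfunctions. The theorems are formulated and proved in Section 4.

\section{Basic notions.}

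We fix $E_{0}>m$ and $\sigma$ with $1<2\sigma<\min\{\rho,2\}$, and put $k_{0}=(E_{0}^{2}-m^{2})^{1/2}$. The space $L_{\pm\sigma}^{2}$ has the norm $\|u\|_{\pm\sigma}=\|\jx^{\pm\sigma}u\|$. For vector or matrix valued functions we write $(u,v)=\int u^{\ast}v\,dx$, so that in the second case $(u,v)$ is a matrix. Let $R(\lambda)=(H-\lambda)^{-1}$. For non-real $\lambda$ this operator preserves the Schwartz space, because all iterated commutators of $H$ with $x_{j}$ and $\partial_{j}$ are bounded.

For $|E|>m$ and $\omega\in\Sp$ set
\[
k=\sqrt{E^{2}-m^{2}},\qquad\Upsilon=\frac{|E|k}{(2\pi)^{2}},\qquad P_{\omega}=\frac{1}{2}\Big(1+\frac{k\,\alpha\cdot\omega+m\beta}{E}\Big),\qquad e_{\omega}(x)=e^{ik\omega\cdot x}P_{\omega}.
\]
The matrix $P_{\omega}$ is an orthogonal projection, $H_{0}e_{\omega}=Ee_{\omega}$, and the anticommutation relations give
\begin{equation}
k\,\alpha\cdot\omega+m\beta-E=-2E(1-P_{\omega}),\qquad P_{\omega}\alpha_{j}P_{\omega}=\frac{k}{E}\,\omega_{j}P_{\omega}. \label{alg}
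\end{equation}
By the trace theorem, $(\Gamma_{0}(E)f)(\omega)=(\Upsilon/2\pi)^{1/2}(e_{\omega},f)$ defines a bounded operator from $L_{\sigma}^{2}$ to $L^{2}(\Sp;\mathbb{C}^{4})$. The scattering matrix $S(E)$ acts on the functions with $P_{\omega}f(\omega)=f(\omega)$. We extend it by zero to their orthogonal complement and denote its distribution kernel by $s(\omega,\theta;E)$. With the same convention, the identity $I$ has the kernel $s_{00}=\delta_{\Sp}(\omega,\theta)P_{\omega}$.

The following facts are standard. See \cite[Theorems 3.9 and 4.2]{BH}, and \cite{BG} for the absence of eigenvalues with $|E|>m$. The spectral representation is written as in \cite{It}.

\begin{proposition}
\label{known}As a function with values in the bounded operators from $L_{\sigma}^{2}$ to $L_{-\sigma}^{2}$, $R(\lambda)$ extends norm continuously from $\operatorname{Im}\lambda>0$ to all real $E$ with $|E|>m$. For such $E$,
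\begin{equation}
S(E)=I-2\pi i\,\Gamma_{0}(E)\big(Q-QR(E+i0)Q\big)\Gamma_{0}(E)^{\ast}. \label{stat}
\end{equation}
\end{proposition}

We shall use complex wave numbers and the corresponding energies,
\begin{equation}
z=k+i\kappa,\quad k\geq k_{0},\quad\kappa>0,\qquad\lambda(z)=\sqrt{z^{2}+m^{2}}, \label{z}
\end{equation}
where the root lies in the first quadrant. Note that $|\lambda(z)|^{2}=|z+im||z-im|\geq k_{0}^{2}$. The high-energy part of the next lemma is known \cite[Proposition 4.1]{It}. We include a direct proof by the multiplier method of Morawetz and Lavine \cite{Mo,La}.

\begin{lemma}
\label{uniform}The number $M=\sup_{z}\|R(\lambda(z))\|_{L_{\sigma}^{2}\rightarrow L_{-\sigma}^{2}}$, with $z$ as in (\ref{z}), is finite.
\end{lemma}

\begin{proof}
The closure of the set of values $\lambda(z)$ meets the real axis only in $[E_{0},\infty)$. Proposition \ref{known} covers bounded parts of this set, and the bound is trivial for $\operatorname{Im}\lambda\geq1$. So let $\lambda=E+i\eta$, with $E$ large and $0<\eta\leq1$. For a Schwartz function $f$ put
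\[
u=R(\lambda)f,\qquad X=\|u\|_{-\sigma},\qquad Z=\|f\|_{\sigma},\qquad Y=\|\nabla u\|_{-\sigma}+Z.
\]
The equation $(H-\lambda)u=f$ and its consequence $\eta\|u\|^{2}=|\operatorname{Im}(u,f)|$ give
\begin{equation}
EX\leq CY,\qquad\|\nabla u\|\leq CE\|u\|+Z,\qquad\eta\|u\|^{2}\leq XZ,\qquad\eta\|u\|\leq Z. \label{apriori}
\end{equation}

Let $\varphi=g(\jx)$, where $g(t)=2t-t^{2-2\sigma}$. For $t\geq1$ we have $g^{\prime}\geq1$ and $g^{\prime\prime}\geq ct^{-2\sigma}$. Hence, with $w=x/\jx$, the Hessian satisfies
\[
\varphi^{\prime\prime}=g^{\prime}\jx^{-1}(1-w\otimes w)+g^{\prime\prime}\,w\otimes w\geq c\jx^{-2\sigma}.
\]
The first order operators $G=-i(2\nabla\varphi\cdot\nabla+\Delta\varphi)$ and $B=i[H_{0},G]$ are symmetric and have bounded coefficients. Since $i[H,G]=B-2\nabla\varphi\cdot\nabla Q$, it follows from (\ref{apriori}) that
\[
|(u,Bu)|\leq CX^{2}+2|(f+i\eta u,Gu)|\leq C(X^{2}+YZ).
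\]
Next, $H_{0}B+BH_{0}=i[H_{0}^{2},G]=-4\nabla\cdot\varphi^{\prime\prime}\nabla-\Delta^{2}\varphi$. As $(u,Bu)$ is real, we get
\[
4(\nabla u,\varphi^{\prime\prime}\nabla u)-(u,(\Delta^{2}\varphi)u)=2\operatorname{Re}(H_{0}u,Bu)=2E(u,Bu)+2\operatorname{Re}(f-Qu,Bu).
\]
Therefore $Y^{2}\leq C(EX^{2}+XY+EYZ)\leq C(E^{-1}Y^{2}+EYZ)$. For large $E$ this gives $Y\leq CEZ$, and so $X\leq CZ$.
\end{proof}

Finally we fix the notation for amplitudes. By $\partial_{\omega}^{l}$ we mean any product of $l$ infinitesimal rotations of $\Sp$, and $C^{p}$ norms are defined with these derivatives. A smooth function $f(x,\omega)$, which may depend on $E$, belongs to $\cS^{\nu}$ on a subset of $\R^{3}\times\Sp$ if
\[
|\partial_{x}^{\gamma}\partial_{\omega}^{l}f(x,\omega)|\leq C_{\gamma,l}\jx^{\nu-|\gamma|}
\]
on that subset for all $\gamma$ and $l$, uniformly in $|E|\geq E_{0}$. If no subset is named, all of $\R^{3}\times\Sp$ is meant. The same notation is used with two angular variables.

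\section{Approximate solutions.}

Let $\tau=\operatorname{sgn}E$. The integrals
\[
(I^{\pm}f)(x,\omega)=\pm\int_{0}^{\infty}f(x\pm\tau t\omega,\omega)\,dt
\]
solve the equation $\tau\omega\cdot\nabla I^{\pm}f=-f$. Define
\[
\Phi^{\pm}=I^{\pm}\Big(\frac{|E|}{k}V+\tau\,\omega\cdot A\Big),\qquad\cL^{\pm}=\alpha\cdot(-i\nabla+\nabla\Phi^{\pm}+A)+V.
\]
Starting from $b_{0}^{\pm}=0$ and $c_{0}^{\pm}=P_{\omega}$, set
\begin{equation}
b_{j+1}^{\pm}=\frac{k}{2E}(1-P_{\omega})\cL^{\pm}(b_{j}^{\pm}+c_{j}^{\pm}),\qquad c_{j+1}^{\pm}=i\frac{|E|}{k}I^{\pm}\big(P_{\omega}\cL^{\pm}b_{j+1}^{\pm}\big), \label{rec}
\end{equation}
and
\begin{equation}
a_{N}^{\pm}(x,\omega)=e^{i\Phi^{\pm}}\sum_{j=0}^{N}k^{-j}(b_{j}^{\pm}+c_{j}^{\pm}),\qquad r_{N}^{\pm}=e^{-ik\omega\cdot x}(H-E)\big(e^{ik\omega\cdot x}a_{N}^{\pm}\big). \label{aN}
\end{equation}
These are the functions $a_{N}^{\pm}(x,k\omega;E)$ and $r_{N}^{\pm}(x,k\omega;E)$ of \cite[Section 5]{NW}. To compare the formulas, note that $P_{\omega}b_{j}^{\pm}=0$ and $P_{\omega}c_{j}^{\pm}=c_{j}^{\pm}$. We verify their properties on the sets
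\[
\Xi^{\pm}(\varepsilon)=\{(x,\omega):\pm\tau\,\omega\cdot x\geq-\varepsilon\jx\},\qquad0<\varepsilon<1,
\]
whose interiors exhaust $\R^{3}\times\Sp$ as $\varepsilon\uparrow1$.

\begin{lemma}
\label{wkb}On each $\Xi^{\pm}(\varepsilon)$, and for $N^{\prime}>N\geq0$,
\begin{equation}
a_{N}^{\pm}-P_{\omega}\in\cS^{1-\rho},\qquad k^{N+1}(a_{N^{\prime}}^{\pm}-a_{N}^{\pm})\in\cS^{-\rho-N},\qquad k^{N}r_{N}^{\pm}\in\cS^{-\rho-N}. \label{wkbest}
\end{equation}
The bounds depend on $Q$ only through the constants in (\ref{decay}). If $Q$ has compact support, then $a_{N}^{\pm}=P_{\omega}$ on $\Xi^{\pm}(\varepsilon)$ for large $|x|$.
\end{lemma}

\begin{proof}
Put $w=\pm\tau\omega$. The ratio $w\cdot x/\jx$ increases in the direction $w$, so a ray $x+tw$, $t\geq0$, that starts in $\Xi^{\pm}(\varepsilon)$ stays there. Along it,
\begin{equation}
\langle x+tw\rangle^{2}\geq(1-\varepsilon)(\jx^{2}+t^{2}). \label{ray}
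\end{equation}
An angular derivative of $f(x+tw,\omega)$ produces a factor $t$ only together with an $x$-derivative of $f$. Hence $I^{\pm}$ maps $\cS^{\nu}$ to $\cS^{\nu+1}$ on $\Xi^{\pm}(\varepsilon)$ when $\nu<-1$. We now omit the signs. It follows that $\Phi\in\cS^{1-\rho}$, that $\cL c_{0}\in\cS^{-\rho}$, and that $\cL$ lowers the order by one. By induction, $b_{j},c_{j}\in\cS^{1-\rho-j}$ for $j\geq1$. This gives the first two inclusions.

By (\ref{alg}) and the definition of $\Phi$, we have $P_{\omega}\cL P_{\omega}=-i(k/E)P_{\omega}\,\omega\cdot\nabla$. So (\ref{rec}) implies $P_{\omega}\cL(b_{j}+c_{j})=0$, and then $\cL(b_{j}+c_{j})=(2E/k)b_{j+1}$. Using (\ref{alg}) again, we obtain a telescoping sum,
\[
r_{N}=e^{i\Phi}\sum_{j=0}^{N}k^{-j}\Big(-2Eb_{j}+\frac{2E}{k}b_{j+1}\Big)=2Ek^{-N-1}e^{i\Phi}b_{N+1}.
\]
This gives the third inclusion. Finally, $\Phi$ and all $b_{j},c_{j}$ with $j\geq1$ vanish on the open set of those $x$ whose ray misses a compact set containing $\operatorname{supp}Q$. By (\ref{ray}), this applies on $\Xi^{\pm}(\varepsilon)$ for all large $|x|$.
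\end{proof}

\section{Estimates for the kernel of the scattering matrix.}

\subsection{Formulation of the results.}

Fix $0<\delta<1$. From now on $\varepsilon=\sqrt{1-\delta^{2}}$ and $\Xi^{\pm}=\Xi^{\pm}(\varepsilon)$. For $n\in\Sp$ let
\[
\Omega_{n}=\{\omega\in\Sp:\omega\cdot n>\delta\},\qquad\Pi_{n}=\{y\in\R^{3}:y\cdot n=0\}.
\]
On $\Omega_{n}\times\Omega_{n}$ define
\begin{equation}
s_{N}(\omega,\theta;E;n)=\Upsilon\int_{\Pi_{n}}e^{iky\cdot(\theta-\omega)}h_{N}\,dy,\qquad h_{N}=(\operatorname{sgn}E)\,a_{N}^{+}(y,\omega)^{\ast}(\alpha\cdot n)\,a_{N}^{-}(y,\theta). \label{sN}
\end{equation}
Since $\Pi_{n}\times\Omega_{n}\subset\Xi^{+}\cap\Xi^{-}$, we have $h_{N}\in\cS^{0}$ for these values of the variables.

The integral is oscillatory. That is, we insert a factor $\vartheta(y/L)$, where $\vartheta\in C_{0}^{\infty}(\R^{3})$ is real and equal to $1$ near zero, and let $L\rightarrow\infty$ in the sense of distributions. The projections $\omega^{\prime},\theta^{\prime}$ onto $\Pi_{n}$ are coordinates in which the phase is $ky\cdot(\theta^{\prime}-\omega^{\prime})$. After pairing with a test function, integration by parts in $\theta^{\prime}$ gives arbitrary decay in $y$. So the limit exists. For the same reason the integrals converge whenever the amplitudes converge pointwise, with all derivatives, while staying bounded in $\cS^{0}$. Fourier inversion, (\ref{alg}) and $d\theta^{\prime}=(n\cdot\theta)\,d\theta$ give
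\begin{equation}
\Upsilon\int_{\Pi_{n}}e^{iky\cdot(\theta-\omega)}h_{00}\,dy=s_{00},\qquad h_{00}=(\operatorname{sgn}E)\,P_{\omega}(\alpha\cdot n)P_{\theta}. \label{delta}
\end{equation}

\begin{theorem}
\label{main}Assume (\ref{decay}), and let $|E|\geq E_{0}$, where $E_{0}>m$ is arbitrary.

(a) The kernel $s$ is smooth for $\omega\neq\theta$. For all $p$, $q$ and $d>0$, its $C^{p}$ norm on $\{|\omega-\theta|>d\}$ is at most $C|E|^{-q}$.

(b) Let $p,N\geq0$ be integers with $p<N+\rho-2$. Then $s-s_{N}$ is of class $C^{p}$ on $\Omega_{n}\times\Omega_{n}$, and
\begin{equation}
\|s-s_{N}\|_{C^{p}(\Omega_{n}\times\Omega_{n})}\leq C|E|^{p+1-N}. \label{mainest}
\end{equation}
The constants do not depend on $E$ or $n$.
\end{theorem}

\begin{rem}
{\rm Multiplying by cut-off functions and taking $N\geq p+q+1$, we obtain Theorem 6.3 of \cite{NW}, including its uniformity in the direction $\omega_{0}$. The two signs in that theorem correspond to $n=\pm\omega_{0}$, and our $\rho$ is the smaller of the two decay rates used there.}
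\end{rem}

Now let $\Psi_{0},\dots,\Psi_{J}$ be a smooth partition of unity on $\Sp\times\Sp$. Suppose that $\Psi_{0}$ vanishes near the diagonal and that $\operatorname{supp}\Psi_{j}\subset\Omega_{n_{j}}\times\Omega_{n_{j}}$ for $j\geq1$. Put
\[
g_{N}=\sum_{j=1}^{J}\Psi_{j}\big(s_{N}(\cdot,\cdot\,;E;n_{j})-s_{00}\big).
\]
The global form of the result, which corresponds to Theorem 6.5 of \cite{NW}, reads as follows.

\begin{theorem}
\label{global}Under the same assumptions, $S(E)=I+\mathcal{G}+\mathcal{R}$, where $\mathcal{G}$ is the integral operator with kernel $g_{N}$. If $\rho>3$, then $g_{N}$ is continuous. If $\rho<3$, then $g_{N}$ is continuous off the diagonal and
\begin{equation}
|g_{N}(\omega,\theta;E)|\leq C|E|^{\rho-1}|\omega-\theta|^{\rho-3}. \label{gest}
\end{equation}
For $p<N+\rho-2$, the kernel of $\mathcal{R}$ belongs to $C^{p}(\Sp\times\Sp)$ and has norm at most $C|E|^{p+1-N}$.
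\end{theorem}

In the next two subsections $E\geq E_{0}$. Negative energies will follow by symmetry. The estimates that are stated as uniform in $E$ depend on $Q$ only through $M$ and the constants in (\ref{decay}).

\subsection{The resolvent between outgoing and incoming waves.}

The generator of dilations $D=x\cdot\nabla+3/2$ is antisymmetric. For operators $G(z)$ that preserve the Schwartz space we define the derivation
\[
\cD G=z\,\partial_{z}G-[D,G].
\]
Unlike $\partial_{z}$, it can be applied to the resolvent any number of times without loss of weight.

\begin{lemma}
\label{scaling}Let $R=R(\lambda(z))$. For every $j$, the operator $\cD^{j}R$ is bounded from $L_{\sigma}^{2}$ to $L_{-\sigma}^{2}$, uniformly for $z$ as in (\ref{z}).
\end{lemma}

\begin{proof}
Put $\mu=m/\lambda$, which is bounded. We have
\[
z\partial_{z}\lambda=\lambda-m\mu,\qquad[D,H]=m\beta-H_{0}+x\cdot\nabla Q,\qquad\beta(H-\lambda)+(H-\lambda)\beta=2(m+\beta V-\lambda\beta).
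\]
With $W=Q+x\cdot\nabla Q+\mu\beta V$, these relations give
\[
\cD(H-\lambda)=(H-\lambda)+\frac{\mu}{2}\big(\beta(H-\lambda)+(H-\lambda)\beta\big)-W.
\]
Consequently,
\begin{equation}
\cD R=-R-\frac{\mu}{2}(R\beta+\beta R)+RWR. \label{lavine}
\end{equation}
Moreover $\cD\mu=\mu^{3}-\mu$, and $\cD w=-x\cdot\nabla w$ for multiplication by a function $w(x)$. By induction, $\cD^{j}R$ is a finite sum of products $B_{1}Rw_{1}R\cdots w_{l}RB_{2}$, $l\geq0$, with coefficients polynomial in $\mu$. Here $B_{1},B_{2}$ are constant matrices and $w_{i}\in\cS^{-\rho}$. Each $w_{i}$ maps $L_{-\sigma}^{2}$ to $L_{\sigma}^{2}$, so Lemma \ref{uniform} applies.
\end{proof}

\begin{defin}
The class $\cA_{N}^{\pm}$ consists of the matrix functions $u=e^{ik\omega\cdot x}f(x,\omega)$ such that $f\in\cS^{0}$ everywhere and $k^{N}f\in\cS^{-N}$ on $\Xi^{\pm}$.
\end{defin}

Thus a wave in $\cA_{N}^{-}$ is small except where it moves away from the origin, and a wave in $\cA_{N}^{+}$ is small except where it moves towards it. We shall also use these classes for a single value of $E$, and then the factor $k^{N}$ plays no role. In all pairings below, functions marked $+$ are taken at the direction $\omega$, and functions marked $-$ at the direction $\theta$.

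Choose a smooth function $\zeta\geq\varepsilon/2$ on $\R$ with $\zeta(t)=t$ for $t\geq\varepsilon$, and set $\phi^{\pm}=\jx\,\zeta(\mp\omega\cdot x/\jx)$. Then
\begin{equation}
\phi^{\pm}\in\cS^{1},\qquad\phi^{\pm}\geq\frac{\varepsilon}{2}\jx,\qquad\phi^{\pm}=\mp\,\omega\cdot x\ \text{ outside }\Xi^{\pm}. \label{phi}
\end{equation}
For $u^{\pm}\in\cA_{N}^{\pm}$ and $\kappa>0$ we put $u_{\kappa}^{\pm}=e^{-\kappa\phi^{\pm}}u^{\pm}$. These are Schwartz functions of $x$. The next proposition is the central step of the proof.

\begin{proposition}
\label{key}Let $u^{\pm}\in\cA_{N}^{\pm}$ and $N\geq p+6$. Then
\[
F(\kappa)=\big(u_{\kappa}^{+},R(\lambda(k+i\kappa))\,u_{\kappa}^{-}\big)
\]
converges in $C^{p}(\Sp\times\Sp)$ as $\kappa\downarrow0$. Its limit, denoted by $\mathcal{B}(u^{+},u^{-})$, has $C^{p}$ norm at most $Ck^{p-N}$.
\end{proposition}

\begin{proof}
We keep $k$ fixed and vary $\kappa$, so that $z\partial_{z}=-iz\partial_{\kappa}$ on analytic functions of $z=k+i\kappa$. Put $\cD_{\pm}=(\kappa\pm ik)\partial_{\kappa}-D$. Since $D$ is antisymmetric,
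\[
-iz\partial_{\kappa}F=(\cD_{+}u_{\kappa}^{+},Ru_{\kappa}^{-})+(u_{\kappa}^{+},(\cD R)u_{\kappa}^{-})+(u_{\kappa}^{+},R\,\cD_{-}u_{\kappa}^{-}).
\]
This rule can be iterated, and $z^{j}\partial_{\kappa}^{j}$ is a polynomial of degree $j$ in $z\partial_{\kappa}$. Hence $z^{j}F^{(j)}$ is a linear combination, with constant coefficients, of the terms
\begin{equation}
\big(\cD_{+}^{j_{1}}u_{\kappa}^{+},\,(\cD^{j_{2}}R)\,\cD_{-}^{j_{3}}u_{\kappa}^{-}\big),\qquad j_{1}+j_{2}+j_{3}\leq j. \label{terms}
\end{equation}

Write $u^{\pm}=e^{ik\omega\cdot x}f$. Then $\cD_{\pm}^{j}u_{\kappa}^{\pm}=e^{ik\omega\cdot x-\kappa\phi^{\pm}}f_{j}$, where
\[
f_{j}=(\cD_{\pm}+\psi)^{j}f,\qquad\psi=\kappa\,(x\cdot\nabla\phi^{\pm}-\phi^{\pm})-ik\,(\omega\cdot x\pm\phi^{\pm}).
\]
On the open complement of $\Xi^{\pm}$ we have $\psi=0$ by (\ref{phi}). There $f_{j}=(-D)^{j}f$, which is in $\cS^{0}$. On $\Xi^{\pm}$, the function $f_{j}$ is a sum of monomials in $(k,\kappa)$ of degree at most $j$, each multiplied by an element of $k^{-N}\cS^{j-N}$ that does not depend on $\kappa$. So for $j\leq N$ the functions $(1+\kappa)^{-N}f_{j}$ are bounded in $\cS^{0}$ everywhere.

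Each angular derivative of the exponential costs at most a factor $Ck(1+\kappa)\jx$. Powers of $1+\kappa$ are absorbed by $e^{-\kappa\phi^{\pm}/2}$. Therefore, for $j\leq N$ and some $c>0$,
\[
|\partial_{\omega}^{l}\cD_{\pm}^{j}u_{\kappa}^{\pm}|\leq Ck^{l}\jx^{l}e^{-2c\kappa\jx},\qquad\|\partial_{\omega}^{l}\cD_{\pm}^{j}u_{\kappa}^{\pm}\|_{\sigma}\leq Ck^{l}\kappa^{-l-5/2}e^{-c\kappa}.
\]
In the second inequality we used $\sigma\leq1$. From (\ref{terms}), Lemma \ref{scaling} and $|z|\geq k$ we conclude that
\begin{equation}
\|F^{(j)}(\kappa)\|_{C^{p}}\leq Ck^{p-j}\kappa^{-p-5}e^{-c\kappa},\qquad0\leq j\leq N. \label{Fj}
\end{equation}
The power of $\kappa$ does not depend on $j$. All these derivatives decay exponentially as $\kappa\rightarrow\infty$, so Taylor's formula gives
\[
F(\kappa)=\frac{(-1)^{N}}{(N-1)!}\int_{\kappa}^{\infty}(t-\kappa)^{N-1}F^{(N)}(t)\,dt.
\]
By (\ref{Fj}), the $C^{p}$ norm of the integrand is at most $Ck^{p-N}t^{N-p-6}e^{-ct}$, which is integrable on $(0,\infty)$. Both assertions follow by dominated convergence.
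\end{proof}

The form $\mathcal{B}$ inverts $H-E$ in each argument:

\begin{lemma}
\label{inverse}Fix $E$ and let $u^{\pm}\in\cA_{6}^{\pm}$. Then
\[
\mathcal{B}\big(u^{+},(H-E)u^{-}\big)=\lim_{\kappa\downarrow0}\,(u_{\kappa}^{+},u_{\kappa}^{-})=\mathcal{B}\big((H-E)u^{+},u^{-}\big).
\]
\end{lemma}

\begin{proof}
With $\lambda=\lambda(k+i\kappa)=E+O(\kappa)$ we have
\[
(H-\lambda)u_{\kappa}^{-}=e^{-\kappa\phi^{-}}\big\{(H-E)u^{-}+i\kappa(\alpha\cdot\nabla\phi^{-})u^{-}+(E-\lambda)u^{-}\big\}.
\]
Apply $R(\lambda)$ and pair with $u_{\kappa}^{+}$. The functions $(H-E)u^{-}$ and $(\alpha\cdot\nabla\phi^{-})u^{-}$ belong to $\cA_{6}^{-}$. By Proposition \ref{key} with $p=0$, the first term tends to $\mathcal{B}(u^{+},(H-E)u^{-})$ and the other two are $O(\kappa)$. The second equality follows in the same way from $(H-\bar{\lambda})u_{\kappa}^{+}$.
\end{proof}

\subsection{An exact formula for potentials of compact support.}

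In this subsection $Q\in C_{0}^{\infty}$. Then (\ref{stat}) says that
\begin{equation}
s=s_{00}-i\Upsilon T,\qquad T(\omega,\theta)=(e_{\omega},Qe_{\theta})-(Qe_{\omega},R(E+i0)Qe_{\theta}). \label{T}
\end{equation}
Choose a real $\chi\in C^{\infty}(\R)$ with $\chi(t)=1$ for $t\leq\varepsilon$ and $\chi(t)=0$ for $t\geq(1+\varepsilon)/2$. Put $\chi^{\pm}=\chi(\mp\omega\cdot x/\jx)$ and
\[
U^{\pm}=e^{ik\omega\cdot x}\chi^{\pm}a_{N}^{\pm},\qquad v^{\pm}=U^{\pm}-e_{\omega},\qquad t^{\pm}=(H-E)U^{\pm}=e^{ik\omega\cdot x}\big(\chi^{\pm}r_{N}^{\pm}-i(\alpha\cdot\nabla\chi^{\pm})a_{N}^{\pm}\big).
\]
By Lemma \ref{wkb}, $\chi^{\pm}a_{N}^{\pm}\in\cS^{0}$ and $t^{\pm}\in\cA_{N}^{\pm}$, with bounds that do not involve the size of $\operatorname{supp}Q$.

\begin{proposition}
\label{compact}Let $Q\in C_{0}^{\infty}$. Then assertion (a) of Theorem \ref{main} holds for $E\geq E_{0}$, and
\begin{equation}
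\|s-s_{N}\|_{C^{p}(\Omega_{n}\times\Omega_{n})}\leq Ck^{p+2-N}\qquad\text{for }N\geq p+6. \label{rough}
\end{equation}
The constants are independent of $E$ and $n$, and depend on $Q$ only through $M$ and the constants in (\ref{decay}).
\end{proposition}

\begin{proof}
\emph{An identity for $T$.} Fix $E$ and $N\geq6$. By Lemma \ref{wkb}, $v^{\pm}$ vanishes on $\Xi^{\pm}$ for large $|x|$. So $v^{\pm}$ and $Qe_{\omega}$ belong to $\cA_{6}^{\pm}$. We need no uniformity in these two inclusions. By the continuity in Proposition \ref{known}, the last pairing in (\ref{T}) equals $\mathcal{B}(Qe_{\omega},Qe_{\theta})$. We substitute in turn
\begin{equation}
Qe_{\omega}=t^{+}-(H-E)v^{+},\qquad Qe_{\theta}=t^{-}-(H-E)v^{-}, \label{subst}
\end{equation}
and use Lemma \ref{inverse}:
\[
\mathcal{B}(Qe_{\omega},Qe_{\theta})=\mathcal{B}(t^{+},Qe_{\theta})-(v^{+},Qe_{\theta})=\mathcal{B}(t^{+},t^{-})-\lim_{\kappa\downarrow0}(t_{\kappa}^{+},v_{\kappa}^{-})-(v^{+},Qe_{\theta}).
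\]
This is the Kohn--Kato identity
\begin{equation}
T=T_{0}-\mathcal{B}(t^{+},t^{-}),\qquad T_{0}=(U^{+},Qe_{\theta})+\lim_{\kappa\downarrow0}(t_{\kappa}^{+},v_{\kappa}^{-}). \label{kato}
\end{equation}
By Proposition \ref{key}, $\mathcal{B}(t^{+},t^{-})$ is $O(k^{p-N})$ in $C^{p}(\Sp\times\Sp)$ when $N\geq p+6$. It remains to study $T_{0}$, which contains no resolvent.

\emph{Away from the diagonal.} We have $T_{0}=\lim_{\kappa\downarrow0}\int e^{ikx\cdot(\theta-\omega)}f_{\kappa}\,dx$. The amplitudes $f_{\kappa}$ are Schwartz functions of $x$ for $\kappa>0$. They are bounded in $\cS^{0}$ uniformly in $0\leq\kappa\leq1$, because $e^{-\kappa\phi^{\pm}}$ is. For $\omega\neq\theta$ and $2j>p+3$, integration by parts and dominated convergence give
\[
T_{0}=(k|\theta-\omega|)^{-2j}\int e^{ikx\cdot(\theta-\omega)}(-\Delta)^{j}f_{0}\,dx.
\]
This is $O(k^{p-2j})$ in $C^{p}$ on $\{|\omega-\theta|>d\}$. As $j$ and $N$ can be taken arbitrarily large, (a) follows.

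\emph{Near the diagonal.} Let $\omega,\theta\in\Omega_{n}$ and $X_{\pm}=\{x:\pm n\cdot x\geq0\}$. The component orthogonal to $n$ of a vector in $\Omega_{n}$ has length less than $\varepsilon$. Hence
\begin{equation}
X_{\pm}\times\Omega_{n}\subset\Xi^{\pm}. \label{half}
\end{equation}
So $v^{\pm}$ and $t^{\pm}$ vanish in $X_{\pm}$ for large $|x|$, and $T_{0}$ is the integral of the compactly supported function
\[
\Theta=(U^{+})^{\ast}Qe_{\theta}+(t^{+})^{\ast}v^{-}.
\]
If $u,v$ are smooth and one of them vanishes in $X_{\pm}$ for large $|x|$, Green's formula reads
\[
\int_{X_{\pm}}\big\{u^{\ast}(H-E)v-((H-E)u)^{\ast}v\big\}\,dx=\pm i\int_{\Pi_{n}}u^{\ast}(\alpha\cdot n)v\,dy.
\]
Take $u=U^{+}$, $v=v^{-}$ in $X_{-}$, and $u=v^{+}$, $v=e_{\theta}$ in $X_{+}$. In view of (\ref{subst}), we get
\begin{align*}
\int_{X_{-}}\Theta\,dx&=\int_{X_{-}}(U^{+})^{\ast}t^{-}\,dx+i\int_{\Pi_{n}}(U^{+})^{\ast}(\alpha\cdot n)v^{-}\,dy,\\
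\int_{X_{+}}\Theta\,dx&=\int_{X_{+}}(t^{+})^{\ast}U^{-}\,dx+i\int_{\Pi_{n}}(v^{+})^{\ast}(\alpha\cdot n)e_{\theta}\,dy.
\end{align*}
Since $\chi^{\pm}=1$ on $\Pi_{n}$, the two integrands on the plane add up to
\[
(U^{+})^{\ast}(\alpha\cdot n)U^{-}-e_{\omega}^{\ast}(\alpha\cdot n)e_{\theta}=e^{iky\cdot(\theta-\omega)}(h_{N}-h_{00}).
\]
Together with (\ref{delta}), (\ref{T}) and (\ref{kato}), this yields the exact formula
\begin{equation}
s-s_{N}=i\Upsilon\Big\{\mathcal{B}(t^{+},t^{-})-\int_{X_{-}}(U^{+})^{\ast}t^{-}\,dx-\int_{X_{+}}(t^{+})^{\ast}U^{-}\,dx\Big\}. \label{exact}
\end{equation}
By (\ref{half}), the amplitude of $t^{\pm}$ in $X_{\pm}$ is $r_{N}^{\pm}$. Thus the angular derivatives of order at most $p$ of both integrands are bounded by $Ck^{p-N}\jx^{p-\rho-N}$. This bound is integrable and does not depend on $n$. Since $\Upsilon\leq Ck^{2}$, we obtain (\ref{rough}).
\end{proof}

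\subsection{Proofs of Theorems \ref{main} and \ref{global}.}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Removing the support condition.} Let $E\geq E_{0}$ and $Q_{L}=\vartheta(x/L)Q$, $L\geq1$. We mark the objects that belong to $Q_{L}$ by the index $L$. These potentials satisfy (\ref{decay}) uniformly in $L$. The norm of $Q-Q_{L}$ from $L_{-\sigma}^{2}$ to $L_{\sigma}^{2}$ is $O(L^{2\sigma-\rho})$, and so tends to zero. The identity $R_{L}=R+R(Q-Q_{L})R_{L}$ then shows that $M_{L}\leq2M$ for large $L$, and that $R_{L}(E+i0)\rightarrow R(E+i0)$ in norm from $L_{\sigma}^{2}$ to $L_{-\sigma}^{2}$. By (\ref{stat}), $S_{L}(E)\rightarrow S(E)$ in norm.

By (\ref{ray}) and dominated convergence, applied to $\Phi^{\pm}$ and then to each step of (\ref{rec}), $a_{N,L}^{\pm}\rightarrow a_{N}^{\pm}$ pointwise with all derivatives. The bounds (\ref{wkbest}) are uniform in $L$. Thus $s_{L}\rightarrow s$ and $s_{N,L}\rightarrow s_{N}$ as distributions. The constants in Proposition \ref{compact} are uniform for large $L$ as well. Its bounds in $C^{p+1}$ and the Arzel\`a--Ascoli theorem allow us to pass to the limit in its bounds in $C^{p}$. This proves (a), and also (\ref{rough}) for $N\geq p+7$, for every $Q$ satisfying (\ref{decay}).

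\emph{The exponents.} Let $p<N+\rho-2$ and $N^{\prime}=N+p+7$. By (\ref{rough}), $s-s_{N^{\prime}}$ is $O(k^{p+1-N})$ in $C^{p}$. By (\ref{wkbest}), $k^{N+1}(h_{N^{\prime}}-h_{N})\in\cS^{-\rho-N}$. Differentiating under the integral sign, we find
\[
\|s_{N^{\prime}}-s_{N}\|_{C^{p}}\leq C\Upsilon k^{p-N-1}\int_{\Pi_{n}}\langle y\rangle^{p-\rho-N}dy\leq Ck^{p+1-N}.
\]
This proves (\ref{mainest}) for $E\geq E_{0}$.

\emph{Negative energies.} Charge conjugation is the antiunitary map $\mathcal{C}u=\beta\alpha_{2}\bar{u}$. Write $G^{c}=\mathcal{C}G\mathcal{C}^{-1}$ for matrices and operators. Then $\alpha_{j}^{c}=\alpha_{j}$, $\beta^{c}=-\beta$ and $i^{c}=-i$. Showing the dependence on $E$ and $Q$, we therefore have
\[
(H_{0}+Q)^{c}=-(H_{0}-Q),\qquad R(E+i0;Q)^{c}=-R(-E+i0;-Q),\qquad P_{\omega}(E)^{c}=P_{-\omega}(-E).
\]
The substitution $(\omega,E,Q)\rightarrow(-\omega,-E,-Q)$ preserves the direction $\tau\omega$ of integration. It changes $\Phi^{\pm}$ to $-\Phi^{\pm}$ and $\cL^{\pm}$ to $-(\cL^{\pm})^{c}$. By (\ref{rec}) and (\ref{aN}), it changes $a_{N}^{\pm}$ to $(a_{N}^{\pm})^{c}$. Now (\ref{stat}) and (\ref{sN}) give
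\[
s(\omega,\theta;E;Q)^{c}=s(-\omega,-\theta;-E;-Q),\qquad s_{N}(\omega,\theta;E;n;Q)^{c}=s_{N}(-\omega,-\theta;-E;-n;-Q).
\]
So the case $E\leq-E_{0}$ follows from the case $E\geq E_{0}$ for the potential $-Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Since $\Psi_{0}s_{00}=0$, we have
\[
s-s_{00}-g_{N}=\Psi_{0}s+\sum_{j=1}^{J}\Psi_{j}\big(s-s_{N}(\cdot,\cdot\,;E;n_{j})\big).
\]
Theorem \ref{main} thus gives the assertion about $\mathcal{R}$.

By (\ref{delta}), $s_{N}-s_{00}$ is the limit as $L\rightarrow\infty$ of $\Upsilon\int_{\Pi_{n}}e^{iy\cdot\xi}f\,dy$, where $\xi=k(\theta^{\prime}-\omega^{\prime})$ and $f=\vartheta(y/L)(h_{N}-h_{00})$. By (\ref{wkbest}), $f\in\cS^{1-\rho}$ uniformly in $L$. If $\rho>3$, the limit is an absolutely convergent integral, and it is continuous. If $\rho<3$, we split $f$ by means of $\vartheta(|\xi|y)$ and integrate by parts twice in the outer piece. This gives
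\[
\Big|\int_{\Pi_{n}}e^{iy\cdot\xi}f\,dy\Big|\leq C\int_{|y|\leq C/|\xi|}|y|^{1-\rho}dy+C|\xi|^{-2}\int_{|y|\geq c/|\xi|}|y|^{-1-\rho}dy\leq C|\xi|^{\rho-3}.
\]
Both pieces converge locally uniformly for $\omega\neq\theta$ as $L\rightarrow\infty$. The majorant is locally integrable, so the pointwise limit is also the limit in distributions. Finally, $|\theta^{\prime}-\omega^{\prime}|\geq\delta|\theta-\omega|$ on $\Omega_{n}\times\Omega_{n}$, and (\ref{gest}) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, Some new results in spectral and scattering theory of differential operators on $\R^{n}$, S\'eminaire Goulaouic--Schwartz 1978--1979, \'Ecole Polytechnique, Palaiseau.

\bibitem{AC} J. Aguilar and J. M. Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, Comm. Math. Phys. \textbf{22} (1971), 269--279.

\bibitem{BH} E. Balslev and B. Helffer, Limiting absorption principle and resonances for the Dirac operator, Adv. in Appl. Math. \textbf{13} (1992), 186--215.

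\bibitem{BG} A. Berthier and V. Georgescu, On the point spectrum of Dirac operators, J. Funct. Anal. \textbf{71} (1987), 309--338.

\bibitem{IK} H. Isozaki and H. Kitada, Scattering matrices for two-body Schr\"odinger operators, Sci. Papers College Arts Sci. Univ. Tokyo \textbf{35} (1985), 81--107.

\bibitem{It} H. T. Ito, High-energy behavior of the scattering amplitude for a Dirac operator, Publ. Res. Inst. Math. Sci. \textbf{31} (1995), 1107--1133.

\bibitem{JK} A. Jensen and T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions, Duke Math. J. \textbf{46} (1979), 583--611.

\bibitem{JMP} A. Jensen, E. Mourre and P. Perry, Multiple commutator estimates and resolvent smoothness in quantum scattering theory, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41} (1984), 207--225.

\bibitem{Ka} T. Kato, Upper and lower bounds of scattering phases, Progr. Theoret. Phys. \textbf{6} (1951), 394--407.

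\bibitem{Ko} W. Kohn, Variational methods in nuclear collision problems, Phys. Rev. \textbf{74} (1948), 1763--1772.

\bibitem{La} R. Lavine, Absolute continuity of positive spectrum for Schr\"odinger operators with long-range potentials, J. Funct. Anal. \textbf{12} (1973), 30--54.

\bibitem{LOSZ} N. Lohr, I. Oltman, E. Sussman and Y. J. Zou, The asymptotic structure of forward scattering, arXiv:2608.27815.

\bibitem{Mo} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, Proc. Roy. Soc. London Ser. A \textbf{306} (1968), 291--296.

\bibitem{N1} S. Nakamura, Microlocal properties of scattering matrices, arXiv:1407.8299.

\bibitem{N2} S. Nakamura, Microlocal resolvent estimates, revisited, arXiv:1602.03276.

\bibitem{NW} I. Naumkin and R. Weder, High-energy and smoothness asymptotic expansion of the scattering amplitude for the Dirac equation and applications, arXiv:1312.0623.

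\bibitem{Th} B. Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.

\bibitem{WY} R. Weder and D. Yafaev, On inverse scattering at a fixed energy for potentials with a regular behaviour at infinity, Inverse Problems \textbf{21} (2005), 1937--1952.

\bibitem{Y1} D. Yafaev, High energy asymptotics of the scattering amplitude for the Schr\"odinger equation, Proc. Indian Acad. Sci. Math. Sci. \textbf{112} (2002), 245--255.

\bibitem{Y2} D. Yafaev, High-energy and smoothness asymptotic expansion of the scattering amplitude, J. Funct. Anal. \textbf{202} (2003), 526--570.

\end{thebibliography}

\end{document}
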